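\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ang}{\mathrm{ang}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\T}{\mathrm{TC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Real}{\mathrm{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[Degree-Bounded Polynomial Convexity of Arcs]
{Degree-Bounded Polynomial Convexity of Arcs:\\ A Short Proof of the Curvature Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\C$ be a Jordan arc of class $\cC^2$. Slapar proved that $K$ is $d$-polynomially convex whenever its total absolute curvature does not exceed $\frac{d-1}{d}\pi$. We give a short, elementary proof of this theorem, including the case of equality. We carry a single list of $d+1$ complex numbers along an inscribed polygon and keep track of the angles between its consecutive terms. The proof applies equally to arcs that are not smooth.
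\end{abstract}
\maketitle

\section{Introduction}

\noindent Given an integer $d\ge1$ and a compact set $K\subset\C$, write
\[\cP_d(K)=\{w\in\C;\ |P(w)|\le\|P\|_K\text{ whenever }P\in\C[z],\ \deg P\le d\},\]
where $\|P\|_K=\max_K|P|$. This hull always contains $K$, and $K$ is said to be \textit{$d$-polynomially convex} when it contains nothing else \cite{S1}. If $K$ is a $\cC^2$-smooth Jordan arc with curvature $\kappa$, we denote its total absolute curvature $\int_K|\kappa|\,ds$ by $\T(K)$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Slapar {\cite[Theorem~1.1]{S2}}]\label{T1}
For every integer $d\ge1$, each $\cC^2$-smooth Jordan arc $K\subset\C$ with
\[\T(K)\le\frac{d-1}{d}\pi\]
satisfies $\cP_d(K)=K$.
\end{theorem}

No larger constant is admissible; see \cite[Theorem~1.3]{S2}.

We keep the starting point of \cite{S2}. A point of $\cP_d(K)\setminus K$ gives finitely many complex weights on $K$ that annihilate the polynomials of degree less than $d$, and one shows that the directions of these weights obey incompatible upper and lower bounds. In \cite{S2}, the lower bound comes from integrating the weights repeatedly along $K$ and applying a Rolle-type inequality to each primitive, in the spirit of Khovanskii and Yakovenko \cite{KY}. This requires curvature estimates for functions that may jump or vanish. The upper bound comes from a differential inequality and an analysis of its equality case.

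Here the lower bound is obtained in one pass along a polygon, with no integration and no induction on the degree. Both bounds rest on the same observation: adding to a term of a sequence its predecessor cannot increase the sum of the angles between consecutive terms. Apart from basic facts about convex sets in finite dimensions, everything we use is proved below.

\section{Preliminaries}

\subsection{Hulls and vanishing moments}

We need one implication of \cite[Lemma~2.1]{S2}, which follows from a standard separation argument.

\begin{lemma}\label{L1}
If $K\subset\C$ is compact and $0\in\cP_d(K)$, then there are distinct points $z_1,\ldots,z_N\in K$, $N\ge1$, and numbers $\lambda_1,\ldots,\lambda_N>0$ with
\[\sum_{j=1}^N\lambda_jz_j^k=0,\qquad k=1,\ldots,d.\]
\end{lemma}

\begin{proof}
Otherwise the convex hull of $\{(z,\ldots,z^d);\ z\in K\}$, a compact subset of $\C^d$, misses the origin. A separating hyperplane gives a polynomial $P(z)=a_1z+\cdots+a_dz^d$ with $\Real\,P\ge1$ on $K$. For small $\varepsilon>0$,
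\[\|1-\varepsilon P\|_K^2\le1-2\varepsilon+\varepsilon^2\|P\|_K^2<1=|1-\varepsilon P(0)|^2,\]
so $0\notin\cP_d(K)$.
\end{proof}

\subsection{Variation of angle of a finite sequence}

For $x,y\in\C\setminus\{0\}$, let $\ang(x,y)\in[0,\pi]$ be the distance from $x/|x|$ to $y/|y|$ along the unit circle.

\begin{definition}
The \emph{variation of angle} $V(u)$ of a finite sequence $u$ of complex numbers is obtained by discarding its zero terms and summing the angles between consecutive remaining terms. An empty sum is $0$.
\end{definition}

Multiplying the terms by positive numbers does not change $V$.

\begin{lemma}\label{L2}
Let $u=(u_1,\ldots,u_m)$ be a sequence of complex numbers.
\begin{itemize}
\item[(i)] Deleting a term does not increase $V(u)$.
\item[(ii)] Replacing a term $u_j$ by $u_{j-1}+u_j$ does not increase $V(u)$.
\item[(iii)] If $v=(v_1,\ldots,v_m)$ has no zero terms, then
\[V(u_1v_1,\ldots,u_mv_m)\le V(u)+V(v).\]
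\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality on the circle.

For (ii), put $x=u_{j-1}$, $y=u_j$, and insert $x+y$ between these two terms. This leaves $V$ unchanged. Indeed, if $x$, $y$ and $x+y$ are nonzero, then
\[\ang(x,x+y)+\ang(x+y,y)=\ang(x,y),\]
and otherwise the inserted term is zero or repeats a neighbor. Now delete $y$.

For (iii), drop the indices with $u_j=0$, which does not increase $V(v)$, and sum the inequality $\ang(xy,x'y')\le\ang(x,x')+\ang(y,y')$ over consecutive terms.
\end{proof}

\begin{lemma}\label{L3}
Let $z_1,\ldots,z_N$ be distinct points of a $\cC^2$-smooth Jordan arc $K$, listed in their order along $K$, and let $e_r=z_{r+1}-z_r$. Then
\begin{equation}\label{E1}
V(e_1,\ldots,e_{N-1})\le\T(K).
\end{equation}
If $0\notin K$, then also
\begin{equation}\label{E2}
V(z_1,\ldots,z_N)<\pi+\T(K).
\end{equation}
\end{lemma}

\begin{proof}
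Each $e_r$ is the integral of the unit tangent over a subarc. Approximate these integrals by Riemann sums and list all the summands in order. They are positive multiples of successive unit tangents, so the list has variation at most $\int_K|\kappa|\,ds$. By Lemma~\ref{L2}(i) and (ii), so does the sequence of the $N-1$ Riemann sums. Since every $e_r$ is nonzero, \eqref{E1} follows in the limit.

In proving \eqref{E2} we may insert further points of $K$, by Lemma~\ref{L2}(i). We may thus assume that $|e_r|<\dist(0,K)$, and hence $\ang(z_r,z_{r+1})<\pi$, for all $r$. If $\ang(z_1,z_2)=0$, we can remove $z_1$ without changing the left side of \eqref{E2}. Repeating this, we either reach a single point, for which \eqref{E2} is trivial, or arrange that $0<\ang(z_1,z_2)<\pi$. Then $e_1$ is not a real multiple of $z_1$, so $\ang(z_1,e_1)<\pi$. The points $z_r$ are the partial sums of $(z_1,e_1,\ldots,e_{N-1})$, so Lemma~\ref{L2}(ii) and \eqref{E1} give
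\[V(z_1,\ldots,z_N)\le\ang(z_1,e_1)+V(e_1,\ldots,e_{N-1})<\pi+\T(K).\qedhere\]
\end{proof}

Inequality \eqref{E1} is classical, as is the fact, closely related to Lemma~\ref{L2}(ii), that removing a vertex does not increase the curvature of a polygon; see Milnor \cite{M}. Inequality \eqref{E2} is a finite version of the strict estimate proved in \cite[Section~2.2]{S2}, whose non-strict form is in \cite{KY}.

\section{The curvature criterion}

The main step is a lower bound that involves only finitely many points.

\begin{lemma}\label{L4}
Let $d,N\ge1$, let $z_1,\ldots,z_N\in\C$ be distinct, and put $e_r=z_{r+1}-z_r$. Suppose that $c_1,\ldots,c_N\in\C\setminus\{0\}$ satisfy
\begin{equation}\label{E3}
\sum_{j=1}^Nc_jQ(z_j)=0\qquad\text{for all }Q\in\C[z]\text{ with }\deg Q\le d-1.
\end{equation}
Then
\[d\pi\le V(c_1,\ldots,c_N)+(d-1)V(e_1,\ldots,e_{N-1}).\]
\end{lemma}

\begin{proof}
Taking $Q=1$ shows that $N\ge2$. Write $p(y)=(1,y,\ldots,y^{d-1})$. For $1\le r\le N-1$, define a sequence $A_r$ of $d+1$ numbers by
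\[A_r=(c_{r+1},M_r),\qquad M_r=\sum_{j=1}^rc_j\,p\Bigl(\frac{z_r-z_j}{e_r}\Bigr)\in\C^d.\]
Clearly $M_1=c_1p(0)$. By \eqref{E3}, the sum defining $M_{N-1}$ would vanish if we included the term $j=N$, so $M_{N-1}=-c_Np(-1)$. Thus
\[A_1=(c_2,c_1,0,\ldots,0),\qquad A_{N-1}=(c_N,-c_N,\ldots,(-1)^dc_N),\]
and therefore $V(A_1)=\ang(c_1,c_2)$ and $V(A_{N-1})=d\pi$. The lemma follows by summation once we show that, for $1\le r\le N-2$,
\begin{equation}\label{E4}
V(A_{r+1})\le V(A_r)+\ang(c_{r+1},c_{r+2})+(d-1)\,\ang(e_r,e_{r+1}).
\end{equation}
We pass from $A_r$ to $A_{r+1}$ in three steps.

\emph{Move along the edge.} The additions of Lemma~\ref{L2}(ii) turn $p(y)$ into $p(1+y)$, as in Pascal's triangle. Indeed, adding to each term but the first its predecessor, from right to left, turns $p(y)$ into
\[\bigl(1,\ (1+y),\ (1+y)y,\ \ldots,\ (1+y)y^{d-2}\bigr),\]
and we repeat the procedure on the last $d-1$ terms, then on the last $d-2$, and so on. These operations are linear and do not depend on $y$. Applied to the last $d$ terms of $A_r$, they therefore replace $M_r$ by
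\[\sum_{j=1}^rc_j\,p\Bigl(1+\frac{z_r-z_j}{e_r}\Bigr)=\sum_{j=1}^rc_j\,p\Bigl(\frac{z_{r+1}-z_j}{e_r}\Bigr).\]

\emph{Pick up the next weight.} Add the first term, $c_{r+1}$, to the second. Since $p(0)=(1,0,\ldots,0)$, this extends the last sum to $j=r+1$. We have reached
\[B=\Bigl(c_{r+1},\ \sum_{j=1}^{r+1}c_j\,p\Bigl(\frac{z_{r+1}-z_j}{e_r}\Bigr)\Bigr),\]
and $V(B)\le V(A_r)$ by Lemma~\ref{L2}(ii).

\emph{Turn the corner.} The sequence $A_{r+1}$ is the termwise product of $B$ and
\[v=(c_{r+2}/c_{r+1},\ 1,\ \omega,\ \ldots,\ \omega^{d-1}),\qquad\omega=e_r/e_{r+1}.\]
Since $V(v)=\ang(c_{r+1},c_{r+2})+(d-1)\,\ang(e_r,e_{r+1})$, Lemma~\ref{L2}(iii) gives \eqref{E4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume that $\cP_d(K)$ contains a point outside $K$, and translate this point to the origin. Take $z_j$ and $\lambda_j$ from Lemma~\ref{L1}, numbered along $K$. The numbers $c_j=\lambda_jz_j$ are nonzero, satisfy \eqref{E3}, and have the same directions as the $z_j$. By Lemmas~\ref{L4} and~\ref{L3},
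\[d\pi\le V(z_1,\ldots,z_N)+(d-1)V(e_1,\ldots,e_{N-1})<\pi+d\,\T(K).\]
Hence $\T(K)>\frac{d-1}{d}\pi$, contrary to assumption.
\end{proof}

For points on a smooth arc, the inequality of Lemma~\ref{L4} with $\T(K)$ in place of $V(e_1,\ldots,e_{N-1})$ occurs in \cite[Section~3]{S2}. Up to normalization, the entries of $M_r$ are the right limits at $z_r$ of the primitives constructed there. Slapar measures the variation of each primitive along the whole arc, whereas we measure the variation across all of them at one point. This idea is modeled on the Budan--Fourier theorem, since for a real sequence $V/\pi$ is the number of sign changes. See \cite{Me,BS} for its spline versions and \cite{Sc} for rules of signs in the complex domain. Deriving a variation-diminishing property from repeated combination of neighboring terms is also a familiar device; see, for example, \cite{LR}.

\begin{remark}
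Smoothness was used only to prove \eqref{E1}. For an arbitrary Jordan arc, define $\T(K)$ as in \cite{M}, namely as the supremum of $V(e_1,\ldots,e_{N-1})$ over all inscribed polygons. Then \eqref{E1} holds by definition, and the same proof establishes Theorem~\ref{T1} for every Jordan arc in $\C$.
\end{remark}

\end{document}
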